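\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\kp}{\vec{k}_{\perp}}
\newcommand{\xb}{\bar{x}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\smallskip\noindent}

\begin{document}

\begin{center}
{\LARGE Spin structure of the pion\\[2mm] without a trial wave function}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}
\noindent{\large\bf Abstract}

\medskip\noindent
The higher helicity ($\lambda_1+\lambda_2=\pm1$) components which the Melosh
rotation generates in the light-cone wave function of the pion are studied for
all rotationally invariant quark-antiquark states at once. It is shown that their
probability is exactly $\int_0^1dx\,(2x-1)\ln[x/(1-x)]\,u(x)$, where $u(x)$ is
the unpolarized valence distribution, whatever the radial wave function and the
quark mass. The charge radius is bounded from below by this probability and by
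the $\pi^0\to\gamma\gamma$ amplitude. In particular
$f_\pi r_\pi>3\sqrt3/2\pi^2$ for every such state that respects the axial
anomaly. For wave functions with a power-law tail, for which
$u(x)\sim(1-x)^a$, the asymptotic form factor is found with its coefficient for
all $a>0$. When $a>1$ the higher helicity components cancel the Drell-Yan-West
term exactly.

\head{1. Introduction}
Ma [1] obtained a light-cone wave function [2] for the pion by applying the
Melosh rotation [3] to the spin singlet of the quark model. He exhibited its
$\lambda_1+\lambda_2=\pm1$ components and showed that, once they are kept, a
harmonic oscillator wave function with fitted parameters reproduces the decay
constant, the charge radius and the form factor at low $Q^2$. He also found that
the form factor then falls rapidly at higher $Q^2$, and cautioned that this might
change with the momentum space wave function. The aim of this paper is to remove
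the choice of wave function from the problem. We keep the framework of ref.[1],
namely two point-like constituents of constant mass which saturate the state, and
leave the radial wave function arbitrary. It will be shown that the weight of the
higher helicity components is fixed by a sum rule without parameters, that the
low energy properties obey inequalities which no fit can evade, and that the
suppression at high $Q^2$ extends to power-law wave functions as an exact
cancellation.

\head{2. Simple picture and earlier work}
The reason for a sum rule is easily seen. Let the quark have velocity $v$ in the
rest frame of the pair, at an angle $\theta$ to the light-cone direction. Its
momentum fraction is $x=(1+v\cos\theta)/2$. In a state of spin zero all
directions are equally likely, so quarks of a given $v$ fill an interval of $x$
of length $v$ uniformly. The valence distribution is a superposition of such
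boxes, and the distribution of $v$ can be read off from its slope. The Melosh
angle also depends only on $v$ and $\theta$. Hence the unpolarized distribution
must determine the helicity content, and the quark mass must drop out. The idea
of recovering an isotropic momentum distribution from a parton distribution is
taken from the covariant parton model of the nucleon [6]. The role of rotational
symmetry in quark model relations is discussed in ref.[7].

The higher helicity components have since been included in many calculations
with Gaussian, power-law or other chosen wave functions [8-11]. Their weight has
also been computed from Bethe-Salpeter equations. Ref.[12] finds about $0.13$ out
of a valence probability of $0.70$, and ref.[13] finds $0.36$ or $0.49$,
depending on the kernel. Each of these numbers belongs to one model. The relation
$f_\pi r_\pi=\sqrt3/2\pi$ of Gerasimov and Tarrach [14] holds for a point-like
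pion-quark vertex, and its status in relativistic quark models has been
questioned in ref.[15]. The full form factor has a known double spectral
representation [16], and its higher helicity part was seen numerically to turn
negative for a model wave function [17]. The Drell-Yan-West relation [18] is
known to be modified for the pion when hard gluon exchange dominates [19], and
has been examined for particular wave functions in ref.[20]. We have not found in
the literature the sum rule (\ref{sum}), the bounds (\ref{mom}), (\ref{unc}),
(\ref{gen}) and (\ref{rot}), or the general laws (\ref{as0}) and (\ref{as}).
These are the results of this paper.

\head{3. The light-cone wave function and its helicity content}
{a) The spin part}

\smallskip\noindent
Let $m>0$ be the quark mass, $\xb=1-x$, $k=|\kp|$, $k^{R,L}=k^1\pm ik^2$, and
\begin{equation}
s=M^2=\frac{m^2+k^2}{x\xb},\qquad
v=\sqrt{1-4m^2/s}=\tanh\eta .
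\end{equation}
The Melosh rotated singlet [1] has the coefficients
$\pm w_1w_2(a_1a_2-k^2)/\sqrt2$ for opposite helicities and
$-w_1w_2(a_1+a_2)k^{L,R}/\sqrt2$ for equal helicities, where $a_1=xM+m$,
$a_2=\xb M+m$ and $w_i=(a_i^2+k^2)^{-1/2}$. From $x\xb M^2=m^2+k^2$ one has
\[
a_1a_2-k^2=m(M+2m),\qquad (w_1w_2)^{-1}=(M+2m)\sqrt{m^2+k^2},
\]
and $a_1+a_2=M+2m$. The wave function thus takes the familiar form [9]
\begin{equation}
(\psi_{\uparrow\downarrow},\psi_{\downarrow\uparrow},
\psi_{\uparrow\uparrow},\psi_{\downarrow\downarrow})
=\sqrt{8\pi^3}\;h(x,k)\,(m,-m,-k^L,-k^R),
\label{psi}
\end{equation}
where we take $h$ real and $h(x,k)=h(\xb,k)$. With the measure
$dx\,d^2\kp/16\pi^3$ the normalization is
\begin{equation}
\int dx\,d^2\kp\,(m^2+k^2)\,h^2=1 .
\label{norm}
\end{equation}
At given $x$ and $k$ the higher helicity components carry the fraction
\begin{equation}
\frac{k^2}{m^2+k^2}=1-\frac{m^2}{x\xb s}
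\label{frac}
\end{equation}
of the probability.

\medskip\noindent
{b) The momentum part}

\smallskip\noindent
A quark-antiquark state with $J^P=0^-$ is a $^1S_0$ state. Its probability
density with respect to the rest frame measure
$d^3\vec p=M\,dx\,d^2\kp/4x\xb$ therefore depends on $s$ alone. By
eq.(\ref{norm}) this means
\begin{equation}
h(x,k)=\frac{G(s)}{x\xb},
\label{G}
\end{equation}
with a radial function $G$ which depends on the interaction and which we leave
free. We call such wave functions rotationally invariant. The Terent'ev-Karmanov
[4] and Chung-Coester-Polyzou [5] prescriptions used in ref.[1] are the cases
$G\propto s^{-1/2}e^{-s/8\beta^2}$ and $G\propto s^{-1/4}e^{-s/8\beta^2}$. The
Brodsky-Huang-Lepage (BHL) prescription [2] has instead $h=G(s)/\sqrt{x\xb}$.
Eq.(\ref{G}) is assumed below unless we say otherwise.

Since $d^2\kp=\pi x\xb\,ds$, the probability element is
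\begin{equation}
\pi s\,G(s)^2\,ds\,dx,\qquad s>s_x\equiv m^2/x\xb .
\label{dP}
\end{equation}
With $\xi=2x-1$ the condition $s>s_x$ reads $|\xi|<v$. The valence distribution,
normalized to unity, is
\begin{equation}
u(x)=\pi\int_{s_x}^\infty ds\,s\,G(s)^2 .
\label{u}
\end{equation}
It is symmetric about $x=1/2$, and for $x>1/2$ it determines $G^2$ through
$\pi s_xG(s_x)^2\,ds_x=-du$.

\medskip\noindent
{c) The sum rule}

\smallskip\noindent
Let $u_1(x)$ be the part of $u(x)$ with $\lambda_1+\lambda_2=\pm1$, and let
$P=\int_0^1u_1\,dx$. We show that for every normalized $G$ and every $m$
\begin{equation}
u_1(x)=\frac1{x(1-x)}\int_x^1dy\,(2y-1)\,u(y),
\label{loc}
\end{equation}
\begin{equation}
P=\int_0^1dx\,(2x-1)\ln\frac{x}{1-x}\;u(x).
\label{sum}
\end{equation}
Both sides of eq.(\ref{loc}) are symmetric under $x\to\xb$, so we take $x>1/2$.
We insert eq.(\ref{u}) and exchange the integrations, the integrand being
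non-negative. At fixed $s$ the variable $y$ runs from $x$ to $(1+v)/2$, where
$y(1-y)=m^2/s$. Thus
\[
\int_x^1dy\,(2y-1)\,u(y)
=\pi\int_{s_x}^\infty ds\,s\,G^2\Big[x\xb-\frac{m^2}{s}\Big].
\]
By eqs.(\ref{frac}) and (\ref{dP}) the right side is $x\xb\,u_1(x)$, which proves
eq.(\ref{loc}). Integrating over $1/2<x<1$ with
$\int_{1/2}^ydx/x\xb=\ln[y/(1-y)]$, and doubling, gives eq.(\ref{sum}).

For the BHL prescription eq.(\ref{dP}) has an extra factor $x\xb$, so that
eq.(\ref{loc}) holds for $u/x\xb$ and $u_1/x\xb$. The same integration then
gives, again for any $G$ and $m$,
\begin{equation}
P_{BHL}=\int_0^1dx\,\frac{(2x-1)^2}{2x\xb}\,u(x)
=\int_0^1\frac{dx}{x}\,u(x)-2 .
\label{bhl}
\end{equation}
All three prescriptions of ref.[1] are thereby covered.

As an example take $G\propto s^{-1-a/2}$ with $a>0$. Eqs.(\ref{u}) and
(\ref{loc}) give
\begin{equation}
u\propto(x\xb)^a,\qquad u_1=\frac{u}{1+a},\qquad P=\frac1{1+a}.
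\label{pow}
\end{equation}
So $u=6x\xb$ forces $P=1/2$, and $u=30x^2\xb^2$ forces $P=1/3$. These power laws
are the only cases in which $u_1/u$ is constant, as one sees by solving
$P\,(x\xb u)'=(1-2x)u$.

Two moments of $u$ already confine $P$ to a narrow range. Put $t=v^2$. Since
$\xi$ is uniform on $(-v,v)$,
\[
t_1\equiv\av{t}=3\av{\xi^2},\qquad t_2\equiv\av{t^2}=5\av{\xi^4}.
\]
Averaging the kernel $2\xi\,{\rm artanh}\,\xi$ of eq.(\ref{sum}) over the same
interval gives $P=\av{H(t)}$, with
\begin{equation}
H(t)=\sum_{j\ge1}\frac{2t^j}{4j^2-1}=1-(1-t)A(t),\qquad
A(t)=\frac{{\rm artanh}\sqrt t}{\sqrt t}.
\label{H}
\end{equation}
The functions $H(t)/t$ and $A(t)$ have positive Taylor coefficients, so they are
increasing and convex. We apply Jensen's inequality to the first with the weight
$t/t_1$, and to the second with the weight $(1-t)/(1-t_1)$, and obtain
\begin{equation}
H(t_1)\le\frac{t_1^2}{t_2}\,H\Big(\frac{t_2}{t_1}\Big)\le P\le
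1-(1-t_1)\,A\Big(\frac{t_1-t_2}{1-t_1}\Big)\le t_1 .
\label{mom}
\end{equation}
The inner bounds cannot be improved. They are approached when the probability
(\ref{dP}) is concentrated near $t=0$ and $t=t_2/t_1$, or near $t=1$ and
$t=(t_1-t_2)/(1-t_1)$, respectively. For instance $\av{\xi^2}=1/5$ alone gives
$0.467\le P\le0.6$, and adding $\av{\xi^4}=3/35$ gives $0.488\le P\le0.522$.

\medskip\noindent
{d) Low energy properties}

\smallskip\noindent
The charge form factor is the overlap [18]
\begin{equation}
F(Q^2)=\int dx\,d^2\kp\,(m^2+\kp\cdot\kp')\,h(x,k)\,h(x,k'),
\qquad\kp'=\kp+\xb\,\vec q_\perp ,
\label{F}
\end{equation}
with $Q=|\vec q_\perp|$. The decay constant [1], with $f_\pi\approx92$ MeV, and
the two-photon amplitude of the light-cone quark model [9,10] are
\begin{equation}
f_\pi=\frac{\sqrt3\,m}{2\pi^{3/2}}\int dx\,d^2\kp\,h,\qquad
g=\frac{m}{\sqrt{12\pi^3}}\int dx\,d^2\kp\,\frac{h}{m^2+k^2}.
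\label{fg}
\end{equation}
Here $\Gamma(\pi^0\to\gamma\gamma)=\pi\alpha^2m_\pi^3g^2/4$, and the axial
anomaly requires $g=1/4\pi^2f_\pi$. In this subsection $h$ is taken to be
continuously differentiable in $\kp$, with finite
$r_\pi^2=-6\,dF/dQ^2|_{Q^2=0}$.

We first put the radius into a convenient form. In the transverse distance $b$
conjugate to $\kp$, eq.(\ref{F}) is the mean of the Bessel function
$J_0(\xb Qb)$. Hence $r_\pi^2=\frac32\av{\xb^2b^2}$, and $b^2$ becomes the
squared $\kp$-gradient of the wave function. Now
\[
m^2|\nabla h|^2+\sum_{j=1,2}|\nabla(k^jh)|^2
=(m^2+k^2)|\nabla h|^2+\nabla\cdot(\kp h^2).
\]
By eq.(\ref{norm}), for almost every $x$ there is a sequence of radii
$k\to\infty$ along which $kh\to0$, so the divergence does not contribute. Using
the symmetry in $x$ we get, for any $h$,
\begin{equation}
r_\pi^2=\frac34\int dx\,(x^2+\xb^2)\int d^2\kp\,(m^2+k^2)\,|\nabla h|^2 .
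\label{rh}
\end{equation}
For eq.(\ref{G}) one has $\nabla h=2\kp G'/(x\xb)^2$. At fixed $s$ the $x$
integrals are $\int dx=v$, $\int dx/x=2\eta$ and $\int dx/x^2=vs/m^2$. They give
\begin{equation}
r_\pi^2=12\pi\int ds\,s^2(\eta-v)\,G'^2,\qquad
g=\frac{2m}{\sqrt{3\pi}}\int\frac{ds}{s}\,\eta\,G,
\label{rG}
\end{equation}
\begin{equation}
1-P=4\pi m^2\int ds\,\eta\,G^2,\qquad 1-t_1=4\pi m^2\int ds\,v\,G^2,
\label{PG}
\end{equation}
where $s$ runs from $4m^2$ to infinity. If $G$ has no node, eq.(\ref{u}) fixes
$m^2G$ as a function of $s/m^2$. Then $f_\pi r_\pi$ and $f_\pi g$ are determined
by $u(x)$ alone. With or without nodes, three inequalities hold.

\begin{enumerate}
\item
\emph{Radius and helicity content.} Every rotationally invariant state obeys
\begin{equation}
m^2r_\pi^2\ge\frac{3\,(1+t_1-2P)^2}{16\,(t_1-P)},
\label{unc}
\end{equation}
with equality exactly for the power laws (\ref{pow}).

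To see this, expand $\int ds\,(\eta-v)(sG'+nG)^2\ge0$ for real $n$. Integrate the
cross term by parts, using $d[s(\eta-v)]/ds=\eta-v/2$. The boundary term
$s(\eta-v)G^2$ vanishes at threshold. It also vanishes along a sequence
$s\to\infty$, because $(\eta-v)G^2$ is integrable. With eqs.(\ref{rG}) and
(\ref{PG}) we find
\[
m^2r_\pi^2\ge\tfrac32\,n\,(1+t_1-2P)-3n^2(t_1-P).
\]
Here $t_1>P$ since $\eta>v$, and the maximum over $n$ is eq.(\ref{unc}).
Equality requires $G\propto s^{-n}$, and then
$m^2r_\pi^2=3a(a+2)^2/[4(a+1)(2a+3)]$. For $a=2$ this is $8/7$, in agreement with
the chiral limit formula of ref.[21].

The moment $t_1$ can be eliminated. With $\delta=t_1-P$ the right side of
eq.(\ref{unc}) is $3(1-P+\delta)^2/16\delta$, which decreases with $\delta$ for
$\delta\le1-P$. We have $\delta\le1-P$, and also $\delta\le P/2$ because
$H(t)\ge2t/3$. Therefore
\begin{equation}
m^2r_\pi^2\ge\frac{3(2-P)^2}{32P}\quad(P\le\tfrac23),\qquad
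m^2r_\pi^2\ge\frac34(1-P)\quad(P\ge\tfrac23).
\end{equation}
With the values $m=330$ MeV and $r_\pi^2=0.439$ fm$^2$ of ref.[1], every radial
wave function has $P>0.23$.

\item
\emph{Radius and two-photon amplitude.} Every state of the form (\ref{psi}),
rotationally invariant or not, obeys
\begin{equation}
r_\pi\ge6\sqrt{\pi/\zeta(3)}\;|g| ,
\label{gen}
\end{equation}
and the constant, about $9.70$, is the best possible.

The field $\vec B=\kp\ln(1+k^2/m^2)/2k^2$ has $\nabla\cdot\vec B=1/(m^2+k^2)$.
The integral for $g$ in eq.(\ref{fg}) is therefore
$-\int dx\,d^2\kp\,\vec B\cdot\nabla h$, the surface term vanishing on the radii
used above. We apply the Cauchy-Schwarz inequality with the weight of
eq.(\ref{rh}). Since
\[
\int_0^1\frac{dx}{x^2+\xb^2}=\frac\pi2,\qquad
\int\frac{d^2\kp\,\vec B^2}{m^2+k^2}
=\frac{\pi}{4m^2}\int_0^\infty\frac{z^2dz}{e^z-1}=\frac{\pi\zeta(3)}{2m^2},
\]
this gives $g^2\le\zeta(3)\,r_\pi^2/36\pi$, which is eq.(\ref{gen}).

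Equality would need $\nabla h\propto\vec B/[(x^2+\xb^2)(m^2+k^2)]$. The solution
which vanishes at infinity falls like $\ln k/k^2$ and is not normalizable. If it
is cut off smoothly at $k\sim\Lambda$, the integrals for $g$ and $r_\pi^2$ change
by $O(\Lambda^{-2}\ln^2\Lambda)$. The ratio $g/r_\pi$ is not affected by
normalizing $h$. The bound is thus approached as $\Lambda\to\infty$.

\item
\emph{The same with rotational invariance.} For eq.(\ref{G}) the best constant is
larger:
\begin{equation}
r_\pi\ge\frac{6\pi}{\sqrt I}\,|g|,\qquad
I=\int_0^1d(v^2)\,\frac{W^2}{\eta-v},\qquad 3<I<\frac{\pi^2}3,
\label{rot}
\end{equation}
where $W=\int_{4m^2}^s\eta\,ds/s=2\int_0^\eta z\tanh z\,dz$. In particular
$r_\pi>6\sqrt3\,|g|$.

Indeed $\int ds\,\eta G/s=-\int ds\,WG'$, because $sG^2\to0$ along a sequence
while $W$ grows like $\ln^2s$. The Cauchy-Schwarz inequality, with
eq.(\ref{rG}) and $ds/s^2=d(v^2)/4m^2$, gives $g^2\le I\,r_\pi^2/36\pi^2$. This
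is approached by cutting off the solution of $G'\propto W/[s^2(\eta-v)]$ as
before. Next, $\eta-v=\int_0^\eta\tanh^2z\,dz$, so the Cauchy-Schwarz inequality
gives $W^2<\frac43\eta^3(\eta-v)$. Hence
\[
I<\frac43\int_0^1\eta^3\,d(v^2)=4\int_0^\infty\frac{\eta^2d\eta}{\cosh^2\eta}
=\frac{\pi^2}3 .
\]
Finally $\int W\,d(v^2)=1$ and $\int(\eta-v)\,d(v^2)=1/3$, from which $I>3$ by
the same inequality.
\end{enumerate}

If the wave function respects the anomaly, eq.(\ref{rot}) becomes
\begin{equation}
f_\pi r_\pi>\frac{3\sqrt3}{2\pi^2}=\frac3\pi\cdot\frac{\sqrt3}{2\pi}.
\label{GT}
\end{equation}
Thus no radial wave function and no quark mass can bring $f_\pi r_\pi$ as much as
$5\%$ below the Gerasimov-Tarrach value. The measured width of $7.80$ eV [22]
corresponds to $g=0.275$ GeV$^{-1}$ and requires $r_\pi>0.56$ fm, to be compared
with the measured $0.659$ fm [23].

\head{4. The form factor at high $Q^2$}
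We write $F=F_0+F_1$. The ordinary helicity part $F_0$ comes from the term $m^2$
in eq.(\ref{F}), and the higher helicity part $F_1$ from $\kp\cdot\kp'$. Suppose
that $G$ is bounded and that $s^{1+a/2}G(s)\to c\ne0$ as $s\to\infty$, with
$a>0$. By eq.(\ref{u}),
\begin{equation}
u(x)\simeq N(1-x)^a\quad(x\to1),\qquad \pi c^2=aNm^{2a},
\end{equation}
where $\simeq$ means that the ratio of the two sides tends to one. We show that,
as $Q\to\infty$,
\begin{equation}
F_0\simeq\frac{\pi a}2\,
\frac{\Gamma(\frac{1+a}2)^2}{\Gamma(1+\frac a2)^2}\,N\Big(\frac mQ\Big)^{a+1},
\label{as0}
\end{equation}
whereas, with $L=\ln(Q^2/m^2)$,
\begin{equation}
F\simeq\left\{
\begin{array}{ll}
\dfrac{\Gamma(1+a)^2\,\Gamma(1-\frac a2)^2}{\Gamma(1+\frac a2)^2}\,
N\Big(\dfrac mQ\Big)^{2a}, & 0<a<2;\\[4mm]
2N\Big(\dfrac mQ\Big)^4L^2, & a=2;\\[4mm]
\dfrac{4a}{a-2}\,N\Big(\dfrac mQ\Big)^{a+2}L, & a>2.
\end{array}\right.
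\label{as}
\end{equation}

We begin by trading $\kp$ for the initial and final invariant masses $s$ and
$s'$. Put
\[
\sigma=s+s'+Q^2,\qquad
\Delta=\sigma^2-4ss'=(s-s')^2+2Q^2(s+s')+Q^4 .
\]
From $k^2=x\xb s-m^2$ and $k'^2=x\xb s'-m^2$ one finds
\[
m^2+\kp\cdot\kp'=\frac{\xb}{2}\,(x\sigma-Q^2),\qquad
\frac{d^2\kp}{(x\xb)^2}=\frac{ds\,ds'}{\xb\sqrt{R(x)}},
\]
where both signs of the azimuth of $\kp$ are counted, and
\begin{align*}
R(x)&=4Q^2(x\xb s-m^2)-[x(s'-s)-\xb Q^2]^2\\
&=-\Delta x^2+2Q^2\sigma x-Q^4-4m^2Q^2 .
\end{align*}
By the second form, $R$ takes positive values precisely when $Q^2ss'>m^2\Delta$,
and it does so on an interval centred at $x=Q^2\sigma/\Delta$. By the first form
this interval lies inside $0<x<1$. Over it, $\int dx/\sqrt R=\pi/\sqrt\Delta$ and
$\int dx/(\xb\sqrt R)=\pi/\sqrt{-R(1)}$. We thus obtain
\begin{equation}
F_0=\pi m^2\int_Dds\,ds'\,\frac{G(s)G(s')}{\sqrt{(s-s')^2+4m^2Q^2}},
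\label{d0}
\end{equation}
\begin{equation}
F=2\pi Q^2\int_Dds\,ds'\,\frac{ss'\,G(s)G(s')}{\Delta^{3/2}},
\label{d}
\end{equation}
where $D$ is the region $Q^2ss'>m^2\Delta$. Eq.(\ref{d}) is the representation of
ref.[16]. Note that $ss'>m^2Q^2$ throughout $D$, and that
$|G|\le{\rm const}\cdot s^{-1-a/2}$.

In eq.(\ref{d0}) we put $s=mQy$ and $s'=mQy'$. The region $D$ is contained in
$yy'>1$ and tends to it. By dominated convergence
$F_0\simeq aN(m/Q)^{a+1}C_0$, where
\[
C_0=\int_{yy'>1}\frac{dy\,dy'\,(yy')^{-1-a/2}}{\sqrt{(y-y')^2+4}}
=2\int_0^1d\kappa\,\kappa^aK'(\kappa)
=\frac\pi2\,\frac{\Gamma(\frac{1+a}2)^2}{\Gamma(1+\frac a2)^2}.
\]
Here we substituted $yy'=\kappa^{-2}$ and $y-y'=2\tan\phi$, and used the standard
moments of the complementary complete elliptic integral $K'$. This proves
eq.(\ref{as0}).

In eq.(\ref{d}) we put $s=Q^2y$ and $s'=Q^2y'$, so that $\Delta=Q^4\hat\Delta$
with $\hat\Delta=(1+y+y')^2-4yy'$. Now $D$ tends to the whole quadrant. For
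$a<2$ dominated convergence gives $F\simeq2aN(m/Q)^{2a}C(a)$, where
\[
C(a)=\int_0^\infty\!\!\int_0^\infty\frac{dy\,dy'}{(yy')^{a/2}\,\hat\Delta^{3/2}} .
\]
We expand $\hat\Delta^{-3/2}$ in powers of $4yy'/(1+y+y')^2$. All terms are
positive, and each is a Dirichlet integral. With $\nu=1-a/2$,
\[
C(a)=\sum_{j\ge0}\frac{4^j(\frac32)_j}{j!}\,
\frac{\Gamma(\nu+j)^2\,\Gamma(1+a)}{\Gamma(3+2j)}
=\frac{\Gamma(1+a)\Gamma(\nu)^2}2\;{}_2F_1(\nu,\nu;2;1).
\]
By Gauss's formula the last factor is $\Gamma(a)/\Gamma(1+\frac a2)^2$. So $C(a)$
is finite for $0<a<2$, and the first line of eq.(\ref{as}) follows.

For $a\ge2$ we set $m=1$, fix a small $\epsilon>0$, and split $D$ into two parts.
In the first part $s,s'\le\epsilon Q^2$. There $Q^4\le\Delta\le\rho Q^4$ with
$\rho=(1+2\epsilon)^2$, so this part lies between the regions $ss'>\rho Q^2$ and
$ss'>Q^2$ of the square. Also $s,s'>1/\epsilon$, so $G$ equals $cs^{-1-a/2}$ up
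to a factor which tends to one uniformly as $\epsilon\to0$. Up to such factors
the contribution to $F$ is $2aNQ^{-4}$ times
\[
\int_{\rho Q^2}^{\epsilon^2Q^4}dp\;p^{-a/2}\ln\frac{\epsilon^2Q^4}p\simeq
\left\{\begin{array}{ll}
L^2/2, & a=2;\\[1mm]
2(\rho Q^2)^{1-a/2}L/(a-2), & a>2,
\end{array}\right.
\]
where $p=ss'$, and where $\rho$ is replaced by one for the upper estimate.

In the second part we may take $y'>\epsilon$ and $4/Q^2<y<y'$ by symmetry. Its
contribution is at most a constant times $Q^{-2a}$ times the integral of
$(yy')^{-a/2}\hat\Delta^{-3/2}$ over this region. The portion $y>\epsilon/2$ of
the integral is bounded, by comparison with $C(1)$. For $y<\epsilon/2$ we have
$\hat\Delta>1+y'^2/4$. The $y'$ integral then converges, and the $y$ integral is
$O(L)$ for $a=2$ and $O(Q^{a-2})$ for $a>2$. The second part is therefore smaller
than the first by a factor $O(1/L)$. Letting $Q\to\infty$ and then
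$\epsilon\to0$ completes the proof of eq.(\ref{as}).

One sees that the ordinary helicity components alone always obey the
Drell-Yan-West relation, $F_0\sim Q^{-a-1}$. The full form factor obeys it only
for $a=1$, where $F_0$ and $F_1$ each supply half of $F\simeq4Nm^2/Q^2$. For every
larger exponent
\begin{equation}
F_1(Q^2)/F_0(Q^2)\longrightarrow-1\qquad(a>1),
\end{equation}
whatever the shape of $G$ at finite $s$ and however small $P$ may be. Omitting
the higher helicity components then gives the wrong power of $Q$. The dependence
on the wave function left open in ref.[1] is thus settled asymptotically for this
class: the soft form factor falls faster than $1/Q^2$ if and only if $a>1$. For
$u\sim(1-x)^2$ it falls like $\ln^2Q^2/Q^4$. These laws say nothing about the
value of $Q^2$ at which they set in.

\head{5. Remarks and conclusions}
The sum rule extends to unequal masses, as in the kaon. Let the quark of mass
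$m_1$ carry the fraction $x$. Then $m$ in eq.(\ref{psi}) is replaced [9] by
$\mu(x)=\xb m_1+xm_2$, and $s_x=m_1^2/x+m_2^2/\xb$. At fixed $s$ the variable $x$
is still uniform. With $U=\mu^2/x\xb=s_x-(m_1-m_2)^2$, the fraction (\ref{frac})
becomes $1-U/[s-(m_1-m_2)^2]$, which vanishes at $s=s_x$. Differentiating the $s$
integral for $u_1/U$ therefore gives $(u_1/U)'=u\,(1/U)'$, that is,
\begin{equation}
u_1(x)=\frac{\mu(x)^2}{x\xb}\int_x^1dy\,
\frac{m_2y-m_1(1-y)}{\mu(y)^3}\,u(y).
\end{equation}
Only the ratio of the masses enters.

Our results are exact within the two-constituent picture, with $u(x)$ taken at the
low scale where the constituents carry all the momentum. They are not theorems of
QCD, in which running masses, further Dirac structures and higher Fock states
appear. They do give a test for such effects which no choice of radial function
can obscure. For example, the Bethe-Salpeter wave functions of ref.[13] are
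represented there with $u_1/u$ independent of $x$ and with $u\sim(1-x)^2$. By
eq.(\ref{pow}) a rotationally invariant Melosh state with these two properties has
$P=1/3$. The rainbow-ladder value $0.36$ is close to this, while the value $0.49$
from the improved kernel is not.

To conclude, for every rotationally invariant quark-antiquark wave function the
higher helicity content of the pion is fixed by the unpolarized valence
distribution through eq.(\ref{sum}), with no parameter. The low energy properties
which ref.[1] related by a fit are constrained by the optimal inequalities
(\ref{unc}), (\ref{gen}) and (\ref{rot}). For power-law tails with $a>1$, the
higher helicity components remove the leading term of the soft form factor
entirely.

\bigskip
\noindent{\large\bf References}
\begin{enumerate}
\item Ma, B.-Q.: Z.Phys.A{\bf 345}, 321(1993), hep-ph/9305283
\item Lepage, G.P., Brodsky, S.J.: Phys.Rev.D{\bf 22}, 2157(1980);
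      Brodsky, S.J., Huang, T., Lepage, G.P.: In: Particles and fields 2.
      Capri, A.Z., Kamal, A.N.(eds.), p.143, New York: Plenum 1983
\item Melosh, H.J.: Phys.Rev.D{\bf 9}, 1095(1974)
\item Terent'ev, M.V.: Sov.J.Nucl.Phys.{\bf 24}, 106(1976);
      Karmanov, V.A.: Nucl.Phys.B{\bf 166}, 378(1980)
\item Chung, P.L., Coester, F., Polyzou, W.N.: Phys.Lett.B{\bf 205}, 545(1988)
\item Zavada, P.: Phys.Rev.D{\bf 55}, 4290(1997);
      Efremov, A.V., Schweitzer, P., Teryaev, O.V., Zavada, P.:
      Phys.Rev.D{\bf 83}, 054025(2011)
\item Lorc\'e, C., Pasquini, B.: Phys.Rev.D{\bf 84}, 034039(2011)
\item Huang, T., Ma, B.-Q., Shen, Q.-X.: Phys.Rev.D{\bf 49}, 1490(1994);
      Cao, F.-G., Cao, J., Huang, T., Ma, B.-Q.: hep-ph/9703395
\item Jaus, W.: Phys.Rev.D{\bf 41}, 3394(1990); Phys.Rev.D{\bf 44}, 2851(1991)
\item El-Bennich, B., de Melo, J.P.B.C., Frederico, T.: arXiv:1211.2829;
      Choi, H.-M., Ji, C.-R.: arXiv:2006.08034
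\item Dwibedi, A., Puhan, S., Ghosh, S., Dahiya, H.: arXiv:2601.06628;
      Puhan, S., Kumar, N., Dahiya, H.: arXiv:2604.07049
\item de Paula, W., Ydrefors, E., Alvarenga Nogueira, J.H., Frederico, T.,
      Salm\`e, G.: Phys.Rev.D{\bf 103}, 014002(2021)
\item Xiao, Y.-Y., Xu, Z.-N., Yao, Z.-Q., Roberts, C.D.,
      Rodr\'{\i}guez-Quintero, J.: arXiv:2512.22359;
      Yao, Z.-Q., Xu, Z.-N., Xiao, Y.-Y., Roberts, C.D.,
      Rodr\'{\i}guez-Quintero, J.: arXiv:2512.13938
\item Gerasimov, S.B.: Sov.J.Nucl.Phys.{\bf 29}, 259(1979);
      Tarrach, R.: Z.Phys.C{\bf 2}, 221(1979)
\item Desplanques, B.: arXiv:0906.1889
\item Anisovich, V.V., Melikhov, D.I., Nikonov, V.A.:
      Phys.Rev.D{\bf 52}, 5295(1995);
      Melikhov, D.: Phys.Rev.D{\bf 53}, 2460(1996), hep-ph/9509268
\item Huang, T., Wu, X.-G., Wu, X.-H.: hep-ph/0404163;
      see also hep-ph/0507136
\item Drell, S.D., Yan, T.-M.: Phys.Rev.Lett.{\bf 24}, 181(1970);
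      West, G.B.: Phys.Rev.Lett.{\bf 24}, 1206(1970)
\item Ezawa, Z.F.: Nuovo Cim.A{\bf 23}, 271(1974);
      Farrar, G.R., Jackson, D.R.: Phys.Rev.Lett.{\bf 35}, 1416(1975)
\item Mukherjee, A., Musatov, I.V., Pauli, H.C., Radyushkin, A.V.:
      hep-ph/0205315;
      Alberg, M., Miller, G.A.: arXiv:2403.03356
\item Raya, K., Xu, Z.-N., Yao, Z.-Q., Rodr\'{\i}guez-Quintero, J.:
      arXiv:2606.20998, eq.(45b)
\item Larin, I., et al.: Science {\bf 368}, 506(2020)
\item Particle Data Group, Navas, S., et al.: Phys.Rev.D{\bf 110}, 030001(2024)
\end{enumerate}

\end{document}
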